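\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of stochastic variational inequalities]{A short proof of the stability of stochastic variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

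\begin{abstract}
We give a short proof of a theorem of Gess and T\"olle: solutions to stochastic partial differential equations with subdifferential drift, understood as stochastic variational inequalities (SVI), are weakly stable under random Mosco convergence of the potentials. We pass to the limit at a fixed time, using weak compactness and the weak closedness of closed convex sets. The argument also bounds the approximating solutions themselves. Together with one explicit test function, it gives uniqueness and strong convergence when the limit potential is the relaxation of a functional of at most quadratic growth. Singular $p$-Laplace equations, the total variation flow and fast diffusion equations are of this type.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the dependence of the solutions to
\begin{equation}\label{eq:spde}
dX_t\in-\partial\vp(X_t)\,dt+B(X_t)\,dW_t,\qquad X_0=x_0,
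\end{equation}
on the convex potential $\vp$. The state space is a separable Hilbert space $H$ and the coefficient $B$ is Lipschitz continuous. The example to keep in mind is
\begin{equation}\label{eq:plp}
dX_t\in\dv\left(|\nabla X_t|^{p-2}\nabla X_t\right)dt+B(X_t)\,dW_t,\qquad p\in[1,2].
\end{equation}
Gess and T\"olle \cite{GT} formulated \eqref{eq:spde} as a stochastic variational inequality and introduced random Mosco convergence $\vp^n\to\vp$. Their main result \cite[Theorem 2.6]{GT} says that the corresponding solutions $X^n$ then have a subsequence converging weakly in $L^2([0,T]\times\Omega;H)$ to a solution $X$ for $\vp$. If this solution is unique, the whole sequence converges.

We prove this theorem under its original hypotheses. For a test function $Z$, write the variational inequality as $e^{-Ct}\E\|X_t-Z_t\|_H^2\le R_t(X,Z)$, and let $Z^n$ be a recovery sequence for $Z$. The proof consists of the chain
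\begin{equation}\label{eq:intro}
\begin{split}
e^{-Ct}\E\|X_t-Z_t\|_H^2&\le\limsup_{n\to\infty}e^{-Ct}\E\|X^n_t-Z^n_t\|_H^2\\
&\le\limsup_{n\to\infty}R^n_t(X^n,Z^n)\le R_t(X,Z)\quad\text{for a.e. }t.
\end{split}
\end{equation}
The first inequality holds for any weakly convergent sequence, the second says that $X^n$ is a solution, and the third is the hypothesis on the potentials.

To apply the theorem one has to check random Mosco convergence and uniqueness. We shorten these two steps as well. Neither enters the proof of the theorem itself.

\textit{Random Mosco convergence:} Its lower bound is deduced from ordinary Mosco convergence by means of affine minorants alone.

\textit{Uniqueness and strong convergence:} If $\vp$ is the relaxation of a functional of at most quadratic growth, a linear equation provides test functions $Z$ with $R_t(X,Z)\le\ve$. This construction gives uniqueness for every Lipschitz coefficient $B$. By \eqref{eq:intro} it also gives
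\[
X^n\to X\quad\text{strongly in }L^2([0,T]\times\Omega;H).
\]

\subsection{Known results and comparison}

For $B\equiv0$, stability under Mosco convergence is due to Attouch \cite{A84}. A recent proof which works directly with the deterministic variational inequality, for integral functionals under a hypothesis of density in energy, is given in \cite{T26}.

The only earlier proof of the stochastic theorem known to us is that of \cite{GT}, from which we take the definitions and the initial compactness step. That proof is not long either, but it has a further layer. The inequality, which already contains time integrals, is integrated once more in time against an arbitrary weight. Fatou's lemma is applied to one of the resulting iterated integrals and the reverse Fatou lemma, with a majorant, to another. Finally the weight is varied to return to fixed times. We replace this layer by Lemma \ref{lem:limsup}, an instance of Mazur's theorem of a kind familiar from differential inclusions \cite{AC84}. The intermediate terms of \eqref{eq:intro}, which lead to strong convergence, come at no extra cost. We also treat test functions whose energy is finite only on part of $[0,T]$, a case which \cite{GT} leaves implicit.

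The lower bound for integral functionals is classical, cf.~\cite{JT76,S84}. In \cite[Appendix B]{GT} it is derived from Rockafellar's description of the subdifferential of an integral functional and from Attouch's equivalence between Mosco and resolvent convergence. In \cite[Lemma 5.7]{T26} Moreau--Yosida approximations are linearized. Our argument is a variant of the usual supremum argument for convex integrands and needs no resolvents.

Uniqueness of SVI solutions is usually proved by testing with strong solutions of a regularized nonlinear equation \cite{BR13,GT,GRW24}. For \eqref{eq:plp}, the proof in \cite[Section 3]{GT} uses three approximation parameters and an $H^1$ estimate. It assumes a convex domain and noise which preserves $H^1$; such assumptions also appear in the recent account \cite{BT26}. We need neither, but we do not recover the continuity of paths obtained in \cite{GT}. Our method adapts the classical device of testing with an exponential time average of the midpoint of two solutions, see Lions \cite{L69} and Br\'ezis \cite{B72}, and also Landes \cite{La81} for this mollification. It was used for backward stochastic equations in \cite{MR19}. What we add is an Ornstein--Uhlenbeck term which carries the noise, and a slight shrinking of the average which lets convexity absorb that term.

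Strong continuity in $p$ for \eqref{eq:plp} was shown in \cite{CT12} for additive noise under restrictions on the dimension. The convergence of solutions in \cite{GT}, and in its sequel \cite{GT2} on local limits, is weak.

\subsection{Structure of the paper}

Section \ref{sec:stab} contains the definitions and the complete proof of the stability theorem. Uniqueness and strong convergence are the subject of Section \ref{sec:strong}, and examples follow in Section \ref{sec:ex}. The criterion for random Mosco convergence is proved in the Appendix.

\subsection{Notation}

Throughout, $H$, $U$, $S$ are separable Hilbert spaces with $S\hookrightarrow H$ continuously and densely, and $L_2=L_2(U,H)$ is the space of Hilbert--Schmidt operators. We fix $T>0$, a normal filtered probability space $(\Omega,\mcF,\{\mcF_t\},\mathbb P)$ and a cylindrical Wiener process $W$ on $U$. For a separable Hilbert space $E$, the progressively measurable elements of $L^2([0,T]\times\Omega;E)$ form a closed subspace $\LL(E)$. We set $\LL:=\LL(H)$ and, for $H$-valued random variables $x$,
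\[
|x|^2:=\E\|x\|_H^2.
\]
A \emph{potential} is a proper, convex, lower semicontinuous function $H\to[0,\infty]$. A process $Y$ has \emph{finite energy} if $\vp(Y)\in L^1([0,T]\times\Omega)$.

\section{Stability of stochastic variational inequalities}\label{sec:stab}

Let $\vp$, $\vp^n$ be potentials, let $B:H\to L_2$ be Lipschitz continuous and let $x_0\in L^2(\Omega,\mcF_0;H)$. A \emph{test function} is a process $Z\in L^2([0,T]\times\Omega;S)$ of the form
\[
Z_t=Z_0+\int_0^tG_r\,dr+\int_0^tF_r\,dW_r
\]
with \emph{data} $(Z_0,G,F)\in L^2(\Omega,\mcF_0;H)\times\LL\times\LL(L_2)$. Given $C>0$, we write
\[
I_t[f]:=2\E\int_0^te^{-Cr}f_r\,dr
\]
and, for $X\in\LL$ of finite energy,
\begin{equation}\label{eq:R}
\begin{split}
R_t(X,Z):={}&I_t[\vp(Z)]-I_t[\vp(X)]\\
&+|x_0-Z_0|^2-I_t[(G,X-Z)_H]+I_t\big[\|F-B(Z)\|_{L_2}^2\big].
\end{split}
\end{equation}
Only the first term can be infinite. The same expression with $\vp^n$ in place of $\vp$ is denoted by $R^n_t$. In this notation \cite[Definitions 2.1 and 2.4]{GT} read as follows.

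\begin{defn}
A process $X\in\LL$ is an \emph{SVI solution} to \eqref{eq:spde} if, for some $C>0$,
\begin{equation}\label{eq:energy}
\esssup_{t\in[0,T]}|X_t|^2+\E\int_0^T\vp(X_r)\,dr\le C(|x_0|^2+1)
\end{equation}
and, for every test function $Z$,
\begin{equation}\label{eq:svi}
e^{-Ct}|X_t-Z_t|^2\le R_t(X,Z)\quad\text{for a.e. }t\in[0,T].
\end{equation}
\end{defn}

\begin{defn}
The potentials $\vp^n$ converge to $\vp$ in the \emph{random Mosco sense} if the following two conditions hold.
\begin{enumerate}
\item[(M1)] If $Y^n\wto Y$ in $L^2([0,T]\times\Omega;H)$ and $0\le\gamma\in L^\infty([0,T])$, then
\[
\liminf_{n\to\infty}\E\int_0^T\gamma_r\vp^n(Y^n_r)\,dr\ge\E\int_0^T\gamma_r\vp(Y_r)\,dr.
\]
\item[(M2)] For each test function $Z$ of finite energy there are test functions $Z^n$, whose data converge in norm to those of $Z$, such that for all $0\le\gamma\in L^\infty([0,T])$
\[
\limsup_{n\to\infty}\E\int_0^T\gamma_r\vp^n(Z^n_r)\,dr\le\E\int_0^T\gamma_r\vp(Z_r)\,dr.
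\]
\end{enumerate}
\end{defn}

Both conditions pass to subsequences; for (M1), put $Y^n=Y$ at the missing indices.

\begin{rem}\label{rem:stop}
It suffices to check \eqref{eq:svi} for $Z$ of finite energy. Indeed, for general $Z$ let $\tau:=\sup\{t\in[0,T]:I_t[\vp(Z)]<\infty\}$. For $t>\tau$ the right hand side of \eqref{eq:svi} is infinite. For a.e.\ $s<\tau$ we have $\E(\|Z_s\|_S^2+\vp(Z_s))<\infty$, so $Z_{\cdot\wedge s}$ is a test function of finite energy, and it yields \eqref{eq:svi} for $Z$ on $[0,s]$. Let $s\uparrow\tau$ along a sequence.
\end{rem}

\begin{lem}\label{lem:limsup}
If $Y^n\wto Y$ in $\LL$, then $|Y_t|\le\limsup_{n\to\infty}|Y^n_t|$ for a.e.\ $t$.
\end{lem}

\begin{proof}
The set of all $V\in\LL$ with $|V_t|\le\sup_{n\ge N}|Y^n_t|$ for a.e.\ $t$ is convex and closed, hence weakly closed. It contains $Y^n$ for $n\ge N$ and therefore contains $Y$. Let $N\to\infty$.
\end{proof}

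\begin{thm}[Gess--T\"olle]\label{thm:main}
Let $\vp^n\to\vp$ in the random Mosco sense, and let $X^n$ be SVI solutions for $\vp^n$ with a common constant $C$. Then a subsequence of $X^n$ converges weakly in $L^2([0,T]\times\Omega;H)$ to an SVI solution $X$ for $\vp$, with the same constant. If SVI solutions for $\vp$ are unique, then $X^n\wto X$ along the whole sequence.
\end{thm}

\begin{proof}
By \eqref{eq:energy} the sequence is bounded in the Hilbert space $\LL$. Both claims thus follow if every weak subsequential limit $X$ is an SVI solution. After relabeling, let $X^n\wto X$. Lemma \ref{lem:limsup} and (M1) give, for a.e.\ $t$,
\[
|X_t|^2+\E\int_0^T\vp(X_r)\,dr\le\limsup_{n\to\infty}|X^n_t|^2+\liminf_{n\to\infty}\E\int_0^T\vp^n(X^n_r)\,dr\le C(|x_0|^2+1),
\]
which is \eqref{eq:energy}.

Let $Z$ be a test function of finite energy and take $Z^n$ from (M2). By It\^o's isometry, $\sup_t|Z^n_t-Z_t|\to0$. For each fixed $t$ we have $\limsup_nR^n_t(X^n,Z^n)\le R_t(X,Z)$. Indeed, for the first two terms of \eqref{eq:R} this is (M2) and (M1) with $\gamma_r=2e^{-Cr}1_{[0,t]}(r)$. The other three terms converge, since $X^n-Z^n$ converges weakly while the data of $Z^n$ and $B(Z^n)$ converge in norm. Hence, by Lemma \ref{lem:limsup} and \eqref{eq:svi} for $X^n$,
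\begin{equation}\label{eq:chain}
e^{-Ct}|X_t-Z_t|^2\le\limsup_{n\to\infty}e^{-Ct}|X^n_t-Z^n_t|^2\le R_t(X,Z)
\end{equation}
for a.e.\ $t$. By Remark \ref{rem:stop}, $X$ is an SVI solution.
\end{proof}

\begin{rem}
The proof is unchanged if $X^n$ has initial value $x_0^n$ and coefficient $B^n$, where $|x_0^n-x_0|\to0$ and the $B^n$ are uniformly Lipschitz and converge pointwise to $B$. One only has to note that $B^n(Z^n)-B^n(Z)\to0$ in $\LL(L_2)$ by the Lipschitz bound, and $B^n(Z)\to B(Z)$ by dominated convergence. This covers \cite[Remark 2.7]{GT}.
\end{rem}

\section{Uniqueness and strong convergence of SVI solutions}\label{sec:strong}

In this section the limit potential is subject to the following assumption. Nothing further is required of $\vp^n$ or $B$.
\begin{enumerate}
\item[(S)] We have $\vp(0)=0$ and, for some $K>0$,
\begin{equation}\label{eq:growth}
\vp(v)\le K(1+\|v\|_S^2)\quad\forall v\in S.
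\end{equation}
Moreover, for each $u\in H$ with $\vp(u)<\infty$ there are $v_j\in S$ with $v_j\to u$ in $H$ and $\vp(v_j)\to\vp(u)$.
\end{enumerate}
This holds whenever $\vp$ is the lower semicontinuous hull in $H$ of a convex function $S\to[0,\infty)$ which vanishes at $0$ and satisfies \eqref{eq:growth}.

\begin{thm}\label{thm:strong}
Assume \textup{(S)}. Then \eqref{eq:spde} has at most one SVI solution. In the situation of Theorem \ref{thm:main}, $|X^n_t-X_t|\to0$ for a.e.\ $t$ and
\[
X^n\to X\quad\text{in }L^2([0,T]\times\Omega;H).
\]
\end{thm}

\begin{proof}
\emph{Step 1: Enlarging the constant.} Let $X$ be an SVI solution with constant $C$ and let $Z$ have finite energy. Then $R_t=R_t(X,Z)$ is absolutely continuous in $t$, and non-negative by \eqref{eq:svi}. Replacing $C$ by $C+c$ with $c\ge0$ turns it into
\[
R_0+\int_0^te^{-cr}\,dR_r=e^{-ct}R_t+c\int_0^te^{-cr}R_r\,dr\ge e^{-ct}R_t.
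\]
So $X$ is also an SVI solution with constant $C+c$.

\emph{Step 2: Uniqueness.} Let $X$, $Y$ be SVI solutions. By Step 1 we may use the same constant for both. Given $\ve>0$, take $Z$ from Proposition \ref{prop:test} below with $M=\frac12(X+Y)$. Since $R_t(\cdot,Z)$ is concave, for a.e.\ $t$,
\[
\tfrac14e^{-Ct}|X_t-Y_t|^2\le\tfrac12e^{-Ct}\left(|X_t-Z_t|^2+|Y_t-Z_t|^2\right)\le R_t(M,Z)\le\ve.
\]
Hence $X=Y$.

\emph{Step 3: Strong convergence.} By Theorem \ref{thm:main} and Step 2, $X^n\wto X$. Take $Z$ from Proposition \ref{prop:test} with $M=X$. Then \eqref{eq:chain} and $|Z^n_t-Z_t|\to0$ give
\[
\limsup_{n\to\infty}|X^n_t-X_t|^2\le2\limsup_{n\to\infty}|X^n_t-Z_t|^2+2|X_t-Z_t|^2\le4e^{CT}\ve
\]
for a.e.\ $t$. Let $\ve\to0$ along a sequence. Convergence in $\LL$ follows from \eqref{eq:energy} by dominated convergence.
\end{proof}

\begin{prop}\label{prop:test}
Assume \textup{(S)}. Let $M\in\LL$ have finite energy and let $C,\ve>0$. Then there is a test function $Z$ of finite energy with $R_t(M,Z)\le\ve$ for all $t\in[0,T]$.
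\end{prop}

\begin{proof}
Since $S$ is dense in $H$ and $L_2(U,S)$ is dense in $L_2$, we can fix $Z_0\in L^2(\Omega,\mcF_0;S)$ and $F\in\LL(L_2(U,S))$ with
\begin{equation}\label{eq:data}
|x_0-Z_0|^2+2\|F-B(M)\|_{\LL(L_2)}^2<\ve.
\end{equation}
Let $\lambda,\eta\in(0,1)$. Below, $\lesssim$ denotes an inequality up to a factor independent of $\lambda$, $\eta$ and $t$.

\emph{Step 1: Construction.} There is a $V\in\LL(S)$ with
\begin{equation}\label{eq:V}
\|V-M\|_{\LL}\le\eta\quad\text{and}\quad\vp(V)\le\vp(M)+\eta\quad\text{a.e.}
\end{equation}
To see this, choose $v_j\in S$ such that the points $(v_j,\vp(v_j))$ are dense in the graph of $\vp|_S$, viewed as a subset of $H\times\R$. By (S), for a.e.\ $(t,\omega)$ there is a least $j$ with $\|v_j-M\|_H<\eta/(2\sqrt T)$ and $\vp(v_j)<\vp(M)+\eta$. This index is progressively measurable. Put $V:=v_j$ where $j\le J$ and $V:=0$ elsewhere, with $J$ so large that $\|M1_{\{j>J\}}\|_{\LL}\le\eta/2$.

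Let $k(t):=\lambda^{-1}e^{-t/\lambda}$ and $(k*V)_t:=\int_0^tk(t-s)V_s\,ds$. Let $A$ be the $S$-valued solution to
\[
dA_t=-\lambda^{-1}A_t\,dt+F_t\,dW_t,\qquad A_0=Z_0.
\]
By It\^o's formula for $\|A_t\|_S^2$,
\begin{equation}\label{eq:A}
\|A\|_{\LL(S)}^2\le\frac\lambda2\left(\E\|Z_0\|_S^2+\|F\|_{\LL(L_2(U,S))}^2\right)\lesssim\lambda.
\end{equation}
We set
\[
Z:=(1-\eta)\,k*V+A.
\]
This is a test function with data $Z_0$, $G=\lambda^{-1}((1-\eta)V-Z)$ and $F$.

\emph{Step 2: Energy.} The kernel $k$ has mass less than one on $[0,t]$ and $\vp(0)=0$. So convexity, Jensen's inequality and \eqref{eq:growth} give
\[
\vp(Z)\le(1-\eta)\vp(k*V)+\eta\vp(A/\eta)\le k*\vp(V)+K\left(\eta+\eta^{-1}\|A\|_S^2\right).
\]
Since $e^{-Cr}$ decreases, Fubini's theorem shows that $I_t[k*f]\le I_t[f]$ for $f\ge0$. By \eqref{eq:V} and \eqref{eq:A}, $Z$ thus has finite energy and
\[
I_t[\vp(Z)]-I_t[\vp(M)]\lesssim\eta+\lambda/\eta.
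\]

\emph{Step 3: Drift.} Let $D:=M-(1-\eta)V$, so that $\|D\|_{\LL}\le\eta(1+\|M\|_{\LL})$ and $M-Z=\lambda G+D$. Then
\[
-(G,M-Z)_H=-\lambda\|G\|_H^2-(G,D)_H\le\frac{\|D\|_H^2}{4\lambda},
\]
and hence $-I_t[(G,M-Z)_H]\lesssim\eta^2/\lambda$.

\emph{Step 4: Conclusion.} Take $\eta=\lambda^{2/3}$ and let $\lambda\to0$. The bounds in Steps 2 and 3 are of order $\lambda^{1/3}$. Since $k$ is an approximate identity, $Z=k*M-k*D+A\to M$ in $\LL$, so $B(Z)\to B(M)$ in $\LL(L_2)$. Therefore $\limsup_{\lambda\to0}\sup_tR_t(M,Z)$ is at most the left hand side of \eqref{eq:data}.
\end{proof}

Some assumption such as (S) is needed for both parts of Theorem \ref{thm:strong}.

\begin{example}
Suppose that $h\in H\setminus S$ is a unit vector. Let $\vp^n=\vp$ be zero on $\R h$ and infinite elsewhere, and let $B=0$, $x_0=h$. The only test function of finite energy is $Z=0$. Hence each $X^n_t=\sin(nt)h$ is an SVI solution with $C=1$, and this sequence converges weakly but not strongly.
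\end{example}

\section{Trotter type results and local limits}\label{sec:ex}

For every potential vanishing at $0$ there is an SVI solution whose constant depends only on $B$ and $T$. It is obtained in \cite[Remark 2.3, Proposition 2.8]{GT} by applying Theorem \ref{thm:main} to the Moreau--Yosida approximations. In particular, if all $\vp^n$ satisfy (S), their unique SVI solutions have a common constant.

\subsection{Stochastic \texorpdfstring{$p$}{p}-Laplace equations}

Let $\mcO\subset\R^d$ be a bounded Lipschitz domain, $H=L^2(\mcO)$ and $S=H^1(\mcO)$. Equation \eqref{eq:plp} with Neumann boundary conditions corresponds to the potential $\vp_p(u)=\frac1p\int_\mcO|\nabla u|^p\,d\xi$ on $W^{1,p}\cap L^2$ if $p\in(1,2]$, and to the total variation $\vp_1$ on $BV\cap L^2$ if $p=1$. Elsewhere $\vp_p=\infty$.

\begin{thm}
Let $B:H\to L_2$ be Lipschitz continuous and $x_0\in L^2(\Omega,\mcF_0;H)$. For each $p\in[1,2]$ there is a unique SVI solution $X^p$ to \eqref{eq:plp}, and $p\mapsto X^p$ is norm continuous from $[1,2]$ to $L^2([0,T]\times\Omega;H)$.
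\end{thm}

\begin{proof}
The bound \eqref{eq:growth} holds uniformly in $p$. Truncation does not increase $\vp_p$, so the approximation in (S) need only be found for bounded $u$. Approximate $u$ in $L^1$ by functions in $C^\infty(\overline\mcO)$ with convergent energies; for $p=1$ this is strict approximation in $BV$, cf.~\cite[Chapter 3]{AFP}. Truncating these functions at height $\|u\|_\infty$ gives convergence in $L^2$, and the energies still converge by lower semicontinuity. Thus (S) holds.

Let $p_n\to p$. By dominated convergence $\vp_{p_n}\to\vp_p$ pointwise on $S$. If $\psi_p^*$ denotes the convex conjugate of $\frac1p|\cdot|^p$ on $\R^d$, then
\[
\vp_p(u)=\sup_{\zeta\in C_c^\infty(\mcO;\R^d)}\int_\mcO\left(u\dv\zeta-\psi_p^*(\zeta)\right)d\xi.
\]
For each $\zeta$ we have $\limsup_n\int_\mcO\psi_{p_n}^*(\zeta)\,d\xi\le\int_\mcO\psi_p^*(\zeta)\,d\xi$; for $p=1$ use that $\psi_{p_n}^*\le1-1/p_n$ on the closed unit ball. Hence $\liminf_n\vp_{p_n}(u^n)\ge\vp_p(u)$ whenever $u^n\wto u$. Now apply Proposition \ref{prop:crit} and Theorem \ref{thm:strong}.
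\end{proof}

\subsection{Nonlocal approximations and fast diffusion equations}

Sections 5 and 6 of \cite{GT} check the hypotheses of Theorem \ref{thm:main} for rescaled nonlocal $p$-Laplace energies and for perturbed $p$-Laplace and fast diffusion nonlinearities. The limit potential is either $\vp_p$ or the lower semicontinuous hull in $H=H^{-1}$ of $\frac1{m+1}\int_\mcO|u|^{m+1}d\xi$ on $S=L^2$, with $m\in[0,1]$. Both satisfy (S). Given those verifications, Theorem \ref{thm:strong} shows that the convergence in \cite[Theorems 5.1, 6.1 and 6.4]{GT} is strong.

We make no claim about the homogenization results in \cite[Section 7]{GT}. In the arXiv version their lower bounds use that the mean of a negative power of the coefficient is at most that power of its mean, whereas Jensen's inequality gives the reverse.

\appendix

\section{A criterion for random Mosco convergence}

The following contains \cite[Proposition 2.5\,(ii)]{GT}.

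\begin{prop}\label{prop:crit}
Let $\vp^n$, $\vp$ be potentials such that $\liminf_n\vp^n(u^n)\ge\vp(u)$ whenever $u^n\wto u$ in $H$. Then \textup{(M1)} holds. If, in addition, there is a $K>0$ with
\[
\limsup_{n\to\infty}\vp^n(v)\le\vp(v)\quad\text{and}\quad\sup_n\vp^n(v)\le K(1+\vp(v)+\|v\|_S^2)\quad\forall v\in S,
\]
then \textup{(M2)} holds with $Z^n=Z$.
\end{prop}

\begin{proof}
The second claim is the reverse Fatou lemma. For the first, since $H$ is separable we can write $\vp=\sup_{j\ge1}\ell_j$ with continuous affine functions $\ell_j$ and $\ell_1=0$. Given $j$ and $\ve>0$, for all large $n$,
\[
\vp^n(u)\ge\ell_j(u)-\ve(1+\|u\|_H^2)\quad\forall u\in H.
\]
Otherwise this fails at points $u^n$ along a subsequence. These points are bounded, because $\vp^n\ge0$, and a weak subsequential limit $u$ satisfies $\vp(u)\le\ell_j(u)-\ve$, a contradiction.

Let $Y^n\wto Y$ and $\gamma$ be as in (M1). Partition $[0,T]\times\Omega$ into measurable sets $E_1,\dots,E_J$ with $\ell_j(Y)=\max_{i\le J}\ell_i(Y)$ on $E_j$. The $j$-th inequality, applied to $Y^n$ on $E_j$, and weak convergence give
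\[
\liminf_{n\to\infty}\E\int_0^T\gamma_r\vp^n(Y^n_r)\,dr\ge\E\int_0^T\gamma_r\max_{j\le J}\ell_j(Y_r)\,dr-\ve\|\gamma\|_\infty\sup_n\int_0^T(1+|Y^n_r|^2)\,dr.
\]
Let $\ve\to0$ and then, by monotone convergence, $J\to\infty$.
\end{proof}

\end{document}
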